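\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ta}{\mathtt{a}}
\newcommand{\tb}{\mathtt{b}}
\newcommand{\tn}{\mathtt{n}}
\newcommand{\wm}{\mathbf{m}}
\newcommand{\we}{\mathbf{e}}
\newcommand{\ws}{\mathbf{s}}
\newcommand{\der}{\mathop{\mathrm{der}}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\es}[2]{[#1\backslash #2]}
\newcommand{\sub}[2]{\{#1\backslash #2\}}
\newcommand{\plug}[2]{\mathtt{#1}\langle #2\rangle}
\newcommand{\rn}[1]{\ensuremath{(\mathtt{#1})}}
\newcommand{\E}{\ensuremath{\mathcal{E}}}
\newcommand{\U}{\ensuremath{\mathcal{U}}}

\title{A Short Proof of the Exact Bounds for the Bang Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

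\begin{document}
\maketitle

\begin{abstract}
Bucciarelli, Kesner, R\'ios and Viso proved that tight type derivations for
the $\lambda!$-calculus measure exactly the multiplicative steps, the
exponential steps and the size of the normal form. We give a short,
self-contained proof of this theorem. One reduction step, at any weak
position, shifts the counters of \emph{all} the typings of a term by one unit
and changes nothing else. Tightness is then needed only on normal forms, where
one induction shows that a tight derivation merely copies the syntax of its
subject. The proof uses no confluence and no deterministic strategy. It also
yields the soundness and completeness of their non-tight system.
\end{abstract}

\section{Introduction}

{\bf Bang Calculus.}
Call-by-Push-Value~\cite{Levy} accommodates call-by-name and call-by-value in a
single language. The Bang calculus~\cite{EG} is a small untyped language of
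this kind, where $!$ suspends a computation and $\der$ resumes it. Bucciarelli,
Kesner, R\'ios and Viso~\cite{BKRV} equipped it with explicit substitutions and
reduction at a distance~\cite{AK}, obtaining the $\lambda!$-calculus. Its steps
are either multiplicative or exponential. An evaluation may diverge, or stop on
an ill-formed term, or stop on a well-formed one, which we call a
\emph{result}.

{\bf Non-Idempotent Types.}
When intersections are multisets~\cite{Gardner}, a type derivation records how
often each subterm is used, and so bounds the length of evaluation~\cite{dC}.
Accattoli, Graham-Lengrand and Kesner~\cite{AGK} introduced \emph{tight}
derivations, whose counters measure evaluation and its outcome separately and
exactly. The main theorem of~\cite{BKRV} does this for the $\lambda!$-calculus,
by means of a type system \E:
\begin{quote}
\emph{A term has a tight derivation with counters $(b,e,s)$ if and only if it
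reduces to a result of size $s$ in $b$ multiplicative and $e$ exponential
steps.}
\end{quote}

\subsection{Contributions and Related Works}

We reprove this theorem, for the same calculus and the same typing rules, from
four short lemmas. No result from the literature is assumed.

{\bf The Existing Proof.}
The proof in~\cite{BKRV} follows the scheme of~\cite{AGK}, as do the tight
call-by-name and call-by-value developments of~\cite{KV}. It fixes a
deterministic strategy and proves subject reduction and subject expansion for
it, under tightness hypotheses, from a substitution lemma and an
anti-substitution lemma. Normal forms are described by mutually inductive
grammars, and their counters are computed by two ``tight spreading'' lemmas and
two further inductions. To pass from the strategy to arbitrary reductions, four
rewriting lemmas show that all paths to normal form have the same length. We
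know of no simpler proof in later work.

{\bf Invariance without Tightness.}
We show that exact subject reduction and expansion hold in \E\ for every
derivation and every weak step (Lemma~\ref{l:inv}). The stronger statement is
easier to prove. It passes to subderivations, which need not be tight, and both
of its directions come from one reversible operation on trees. It also makes
the strategy and all the rewriting theory unnecessary.

{\bf Normal Forms by Shapes.}
The three tight constants of \E\ can be read as the three possible
\emph{shapes} of a term. Being a result is a local condition on shapes, and it
is exactly the condition checked by the persistent typing rules. This gives the
tight typing of a result at once, and one induction (Lemma~\ref{l:pers}) shows
that tight typings of results can use no other rules, apart from axioms.

{\bf Borrowed Ideas.}
Combining invariance with a study of normal forms is the standard method for
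intersection types. Quantitative subject reduction without tightness appears
for open call-by-value in~\cite[Prop.~8.4]{AG}, and, as an inequality, for the
non-tight system \U\ in~\cite{BKRV}. Viewing subject reduction as moving
subderivations onto axioms is well known; see Vial~\cite{Vial} for a systematic
treatment. The invariance of typings under permutations is familiar
from~\cite{CG}, among others. Lemma~\ref{l:pers} strengthens the tight
spreading on neutral terms of~\cite{AGK,BKRV} so that it determines the rules
of the whole derivation. Our contribution is the shorter route to the theorem
that these ideas allow.

{\bf Road-map.}
Sec.~\ref{s:calc} recalls the calculus. Sec.~\ref{s:tight} presents system \E\
and proves the theorem. Sec.~\ref{s:upper}, which is not needed for it, treats
system \U\ by the same argument. Sec.~\ref{s:concl} concludes.

\section{The $\lambda!$-Calculus}
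\label{s:calc}

Terms and contexts are as in~\cite{BKRV}. We add a name for the three positions
in which a term can be consumed.
\[
\begin{array}{rrcl}
\textbf{(Terms)} & t,u & ::= &
  x \mid t\,u \mid \lambda x.t \mid {!t} \mid \der t \mid t\es xu\\
\textbf{(List Contexts)} & \mathtt L & ::= & \Box \mid \mathtt L\es xt\\
\textbf{(Weak Contexts)} & \mathtt W & ::= &
  \Box \mid \mathtt W\,t \mid t\,\mathtt W \mid \lambda x.\mathtt W \mid
  \der\mathtt W \mid \mathtt W\es xu \mid t\es x{\mathtt W}\\
\textbf{(Eliminators)} & \mathtt F & ::= &
  \Box\,u \mid \der\Box \mid t\es x\Box
\end{array}
\]
Both $\lambda x.t$ and the \emph{closure} $t\es xu$ bind $x$ in their
\emph{body} $t$. Terms are taken modulo $\alpha$-conversion, and $t\sub xu$ is
capture-avoiding substitution. The \emph{surface} subterms of a term are those
that occur under no $!$, that is, in a weak context.

Weak reduction $\to$ is the closure under weak contexts of the following rules,
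where the variables bound by $\mathtt L$ are renamed to avoid capture:
\[
\begin{array}{rcl}
\plug L{\lambda x.t}\,u & \mapsto_{\mathtt{dB}} & \plug L{t\es xu}\\
t\es x{\plug L{!u}} & \mapsto_{\mathtt{s!}} & \plug L{t\sub xu}\\
\der(\plug L{!t}) & \mapsto_{\mathtt{d!}} & \plug L{t}.
\end{array}
\]
The $\mathtt{dB}$-steps are \emph{multiplicative} and the others are
\emph{exponential}. We write $t\twoheadrightarrow^{(b,e)}t'$ for a sequence of
$b$ multiplicative and $e$ exponential steps, in any order. The \emph{size}
$|t|$ is the number of applications, abstractions and derelictions at the
surface of $t$ (see Remark~\ref{r:size} about closures).

\paragraph{Shapes and clashes}
The \emph{shape} $\sh(t)$ is $\ta$ if $t=\plug L{\lambda x.u}$, it is $\tb$ if
$t=\plug L{!u}$, and it is $\tn$ otherwise. Thus a closure has the shape of its
body. The \emph{clashes} are the terms
\[
\plug L{!t}\,u,\qquad t\es y{\plug L{\lambda x.u}},\qquad
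\der(\plug L{\lambda x.u}),\qquad t\,(\plug L{\lambda x.u}).
\]
A \emph{result}, or weakly clash-free normal form, is a term with neither a
redex nor a clash at its surface. The redexes and the first three kinds of
clashes are exactly the terms $\plug Ft$ with $\sh(t)\neq\tn$. So a term is a
result if and only if
\begin{itemize}
\item[(R1)] every surface subterm $\plug Ft$ has $\sh(t)=\tn$, and
\item[(R2)] every surface subterm $t\,u$ has $\sh(u)\neq\ta$.
\end{itemize}
Read one constructor at a time, (R1) and (R2) are the productions of the
grammar $\mathsf{no}_{\mathtt{wcf}}$ in~\cite{BKRV}. Its auxiliary classes
$\mathsf{ne}$, $\mathsf{na}$ and $\mathsf{nb}$ are the results of shape $\tn$,
of shape other than $\ta$, and of shape other than $\tb$, respectively.

\section{The Tight Type System and Its Exact Bounds}
\label{s:tight}

\paragraph{The Type System \E}
Types are built from the \emph{constants} $\ta,\tb,\tn$ and finite multisets:
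\[
\sigma,\tau ::= \ta \mid \tb \mid \tn \mid M \mid M\to\sigma
\qquad\qquad M ::= [\sigma_i]_{i\in I}.
\]
A typing context $\Gamma$ maps variables to multisets, almost all of them
empty, and contexts are added pointwise. A judgement is
$\Gamma\vdash^c t:\sigma$, with \emph{counters} $c\in\mathbb N^3$. A multiset
or a context is \emph{tight} if all the types it contains are constants. A
derivation of $\Gamma\vdash^c t:\sigma$ is \emph{tight} if $\Gamma$ is tight
and $\sigma$ is a constant.

Figure~\ref{f:E} lists the twelve rules of~\cite{BKRV}. They all treat contexts
and counters in the same way, which we state once.
\begin{itemize}
\item The axiom has context $x:[\sigma]$. In any other rule, the context of the
conclusion is the sum of the contexts of the premises. If the rule binds $x$,
the multiset of $x$ is first removed from the context of the body; this
multiset is written $M_x$.
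\item The counters of the conclusion are the sum of those of the premises and
of the \emph{weight} of the rule. The nonzero weights are $\wm=(1,0,0)$,
$\we=(0,1,0)$ and $\ws=(0,0,1)$.
\end{itemize}

\begin{figure}[ht]
\[
\begin{array}{l|l|l|l|c}
\text{Rule} & \text{Premises} & \text{Conclusion} & \text{Condition}
  & \text{Weight}\\ \hline
\rn{ax_c} & & x:\sigma & & 0\\ \hline
\rn{ae_p} & t:\tn\quad u:\sigma & t\,u:\tn & \sigma\in\{\tb,\tn\} & \ws\\
\rn{ai_p} & t:\sigma & \lambda x.t:\ta
  & \sigma\text{ constant},\ M_x\text{ tight} & \ws\\
\rn{bg_p} & & {!t}:\tb & & 0\\
\rn{dr_p} & t:\tn & \der t:\tn & & \ws\\
\rn{es_p} & t:\tau\quad u:\tn & t\es xu:\tau & M_x\text{ tight} & 0\\ \hline
\rn{ae_{c1}} & t:M\to\tau\quad u:M & t\,u:\tau & & \wm\\
\rn{ae_{c2}} & t:M\to\tau\quad u:\tn & t\,u:\tau & M\text{ tight} & \wm\\
\rn{ai_c} & t:\tau & \lambda x.t:M_x\to\tau & & 0\\
\rn{bg_c} & (t:\sigma_i)_{i\in I} & {!t}:[\sigma_i]_{i\in I} & & \we\\
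\rn{dr_c} & t:[\tau] & \der t:\tau & & 0\\
\rn{es_c} & t:\tau\quad u:M_x & t\es xu:\tau & & 0
\end{array}
\]
\caption{System \E: the axiom, the persistent rules and the other consuming
rules.}
\label{f:E}
\end{figure}

Contexts and counters can therefore be read off the tree. At each node, the
context maps $y$ to the multiset of the types of the axioms above that node
which type free occurrences of $y$ in its subject. The counters are the total
weight of the subtree. Hence \emph{a derivation is just a tree of typed
subjects in which every node matches a line of Figure~\ref{f:E}}, with $M_x$
read off the axioms for $x$ in the derivation of the body.

Call a derivation \emph{persistent} if it uses only axioms and persistent
rules. A persistent derivation of $t$ has one node for each surface subterm,
and the nodes of weight $\ws$ are those counted by $|t|$. So
\begin{equation}\label{e:size}
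\text{a persistent derivation of $t$ has counters $(0,0,|t|)$.}
\end{equation}

\begin{lemma}[Shapes]\label{l:shape}
A term of shape $\ta$ can be typed only by $\ta$ or an arrow, and a term of
shape $\tb$ only by $\tb$ or a multiset. Consequently, a typable term has no
clash at its surface.
\end{lemma}

\begin{proof}
The first claim holds for abstractions and bangs by Figure~\ref{f:E}, and a
closure has the type of its body. For the second, the rules for constructors
other than $!$ type every immediate subterm, so the surface subterms of a
typable term are typable. No clash is typable. Indeed, the left side of an
application needs type $\tn$ or an arrow, which excludes shape $\tb$. The
argument of an application, of a dereliction or of an explicit substitution
needs a type among $\tb$, $\tn$ and the multisets, which excludes shape $\ta$.
\end{proof}

\paragraph{Invariance}
For $k\in\mathbb N^3$, write $t\approx_k t'$ if the derivable judgements for
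$t$ are exactly the $\Gamma\vdash^{c+k}t:\sigma$ such that
$\Gamma\vdash^{c}t':\sigma$ is derivable. These relations compose, and their
indices add up.

\begin{lemma}[Exact Invariance]\label{l:inv}
If $t\twoheadrightarrow^{(b,e)}t'$, then $t\approx_{(b,e,0)}t'$.
\end{lemma}

\begin{proof}
It is enough to treat one step. We use three facts.

\medskip\noindent
(i) \emph{If $t\approx_k t'$, then $\plug Wt\approx_k\plug W{t'}$.}
A rule for a constructor other than $!$ has exactly one premise for each
immediate subterm. It inspects only the context and type of that premise, and
adds its counters to the total. The claim follows by induction on $\mathtt W$.

\medskip\noindent
(ii) \emph{If $y$ is not free in $\mathtt F$, then
$\plug F{t\es yr}\approx_0\plug Ft\es yr$.}
A derivation of either side consists of derivations of $t$, of $r$ and of the
other subterm of $\mathtt F$, if any, joined by a node for $\mathtt F$ and a
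node for $\es yr$. The second node passes on the type of its body and
constrains only $M_y$ and the type of $r$. On both sides $M_y$ comes from the
derivation of $t$ alone, and the hole of $\mathtt F$ is under no binder. So the
two nodes can be exchanged, in either direction, keeping the context, the type
and the total weight.

\medskip\noindent
(iii) \emph{The lemma holds for root steps with $\mathtt L=\Box$.}
An abstraction or a bang never has type $\tn$, so the redex is typed by a
consuming rule. Its abstraction or bang then has an arrow or multiset type, and
is typed by \rn{ai_c} or \rn{bg_c}.
\begin{itemize}
\item \emph{Rule $\mathtt{dB}$.} A derivation of $(\lambda x.t)\,u:\tau$
consists of two nodes, of total weight $\wm$, and derivations of $t:\tau$ and
$u:\sigma$. The only constraint is that either $\sigma=M_x$, or $\sigma=\tn$
and $M_x$ is tight. These are exactly the premises from which \rn{es_c} or
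\rn{es_p} derives $t\es xu:\tau$, with the same context and with weight $0$.

\item \emph{Rule $\mathtt{d!}$.} A derivation of $\der(!t):\tau$ is an
arbitrary derivation of $t:\tau$ followed by \rn{bg_c} and \rn{dr_c}, of total
weight $\we$.

\item \emph{Rule $\mathtt{s!}$.} Rename so that $x$ is not free in $u$, and no
variable bound in $t$ is $x$ or is free in $u$. A derivation of
$t\es x{!u}:\tau$ consists of a node \rn{es_c}, a node \rn{bg_c}, a derivation
$\Phi$ of $t:\tau$, and one derivation $\Psi_i$ of $u:\sigma_i$ for each axiom
$x:\sigma_i$ of $\Phi$.

Given these, replace each axiom $x:\sigma_i$ by $\Psi_i$, and substitute $u$
for $x$ in the other subjects of $\Phi$. This gives a tree for
$t\sub xu:\tau$. Conversely, take a derivation of $t\sub xu:\tau$. Cut off each
subderivation whose subject is one of the copies of $u$ substituted for $x$,
and put in its place an axiom for $x$ of the same type. Restoring $x$ in the
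remaining subjects gives a tree $\Phi$ for $t:\tau$, and the pieces cut off are
the $\Psi_i$. (Occurrences in an untyped subterm of a bang have no node, and
need no treatment.)

In both directions, each node of $\Phi$ other than an axiom for $x$ keeps its
constructor, its type and the types of its premises. If it binds $y$, it also
keeps $M_y$, since $y\neq x$ and $y$ is not free in $u$. So the new tree is a
derivation. The derivations of the redex and of the reduct differ only by the
axioms for the bound variable $x$ and the two nodes \rn{es_c} and \rn{bg_c}.
Hence they have the same context, and their weights differ by $\we$.
\end{itemize}

Every root step has the form $\plug F{\plug Lv}\mapsto\plug Lr$, where
$\plug Fv\mapsto r$ is a step of the same rule with an empty list, and
$\mathtt L$ binds no free variable of $\mathtt F$. Let $k$ be $\wm$ or $\we$,
according to the rule. List contexts are weak, so
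\[
\plug F{\plug Lv}\ \approx_0\ \plug L{\plug Fv}\ \approx_k\ \plug Lr .
\]
The first relation uses (ii) and (i) once for each substitution in $\mathtt L$,
and the second uses (iii) and (i). Finally, (i) extends this to steps in any
weak context.
\end{proof}

\paragraph{Soundness}
It remains to look at the derivations of results.

\begin{lemma}[Persistence]\label{l:pers}
Let $\Phi$ derive $\Gamma\vdash^c p:\sigma$, where $p$ is a result and $\Gamma$
is tight. If $\sigma$ is a constant or $\sh(p)=\tn$, then $\Phi$ is persistent
and $\sigma$ is a constant.
\end{lemma}

\begin{proof}
By induction on $\Phi$, according to its last rule.
\begin{itemize}
\item \rn{ax_c}. The context $x:[\sigma]$ is tight, so $\sigma$ is a constant.

\item \rn{ai_c}, \rn{bg_c}. Then $\sigma$ is not a constant and
$\sh(p)\neq\tn$, contrary to the hypothesis.

\item \rn{ae_{c1}}, \rn{ae_{c2}}, \rn{dr_c}, \rn{es_c}. Then $p=\plug Fq$, and
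$q$ is a result of shape $\tn$ by (R1). The premise for $q$ has a context
included in $\Gamma$, hence tight, and its type is an arrow or a multiset. This
contradicts the induction hypothesis.

\item A persistent rule. The premises type results. Their contexts are tight,
because $\Gamma$ is tight and so is $M_x$ if the rule binds $x$. Their types
are constants, except possibly for the body in \rn{es_p}, which has the same
type and shape as $p$. So the induction hypothesis applies to every premise,
and $\Phi$ is persistent. The type $\sigma$ is a constant by Figure~\ref{f:E}
or, for \rn{es_p}, by the induction hypothesis for the body. \qedhere
\end{itemize}
\end{proof}

\begin{theorem}[Soundness for System \E]\label{t:sound}
Suppose that $t$ has a tight derivation with counters $(b,e,s)$. Then $t$ has
no infinite reduction, and every maximal reduction from $t$ is of the form
$t\twoheadrightarrow^{(b,e)}p$, where $p$ is a result and $|p|=s$.
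\end{theorem}

\begin{proof}
Let $t\twoheadrightarrow^{(b',e')}p$. By Lemma~\ref{l:inv}, $p$ has a tight
derivation with counters $(b-b',e-e',s)\in\mathbb N^3$. So no reduction from
$t$ is longer than $b+e$. If $p$ is normal, it is a result by
Lemma~\ref{l:shape}, and its derivation is persistent by Lemma~\ref{l:pers}.
Then~\eqref{e:size} gives $(b-b',e-e',s)=(0,0,|p|)$.
\end{proof}

\paragraph{Completeness}
For the converse, a result is typed by its own shape.

\begin{lemma}[Typing of Results]\label{l:res}
Every result $p$ has a tight derivation with counters $(0,0,|p|)$.
\end{lemma}

\begin{proof}
Give each surface subterm of $p$ its shape as a type, using the axiom for
variables and the persistent rule for every other constructor. All axioms have
type $\tn$, so the final context and all the $M_x$ are tight. The remaining
requirements of the persistent rules are (R1) and (R2). The counters are given
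by~\eqref{e:size}.
\end{proof}

\begin{theorem}[Completeness for System \E]\label{t:compl}
If $t\twoheadrightarrow^{(b,e)}p$ and $p$ is a result, then $t$ has a tight
derivation with counters $(b,e,|p|)$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{l:inv} to the judgement given by Lemma~\ref{l:res}.
\end{proof}

\begin{example}
Let $\mathtt I=\lambda w.w$ and $t=(\lambda x.\lambda y.y)\,z\,(!\mathtt I)$.
Then
\[
t\ \to\ (\lambda y.y)\es xz\,(!\mathtt I)\ \to\ y\es y{!\mathtt I}\es xz
\ \to\ \mathtt I\es xz ,
\]
with two multiplicative steps, one exponential step and a result of size $1$.
To type $t$, give $\lambda x.\lambda y.y$ the type $[\,]\to[\ta]\to\ta$, with
weight $0$. Apply it to $z:\tn$ by \rn{ae_{c2}}, and then to
$!\mathtt I:[\ta]$ by \rn{ae_{c1}}. The derivation of $!\mathtt I$ uses
\rn{ai_p} and \rn{bg_c}. The total weight is $2\wm+\we+\ws$, so we obtain the
tight judgement $z:[\tn]\vdash^{(2,1,1)}t:\ta$.
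\end{example}

\begin{remark}[The size of closures]\label{r:size}
The displayed definition of size in~\cite[Sec.~2]{BKRV} also counts $1$ for
each surface closure; write $\|t\|$ for that size. However, the rules of \E\
and the proofs about them in~\cite[Sec.~5]{BKRV} count $0$, as we do. The
theorem has to be read in this way, since the result $x\es yz$ has a tight
derivation with counters $(0,0,0)$, while $\|x\es yz\|=1$.

To measure $\|t\|$ instead, add $\ws$ to the weights of \rn{es_p} and
\rn{ae_{c2}}. The values of these two weights matter only in~\eqref{e:size},
which then gives $(0,0,\|t\|)$, and in the case $\mathtt{dB}$ of
Lemma~\ref{l:inv}, where their difference is still $\wm$. So our proof covers
both conventions.
\end{remark}

\section{The Type System \U}
\label{s:upper}

System \U\ of~\cite{BKRV} has countably many base types in place of the
constants, and no counters. Its rules are \rn{ax_c}, \rn{ae_{c1}}, \rn{ai_c},
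\rn{bg_c}, \rn{dr_c} and \rn{es_c}. The size $\mathrm{sz}(\Phi)$ of a
derivation is its number of nodes other than \rn{bg_c}. We prove the bound
of~\cite{BKRV} with the larger size $\|p\|$.

\begin{theorem}[Soundness and Completeness for System \U]
A term $t$ is \U-typable if and only if it reduces to a result. If $\Phi$ types
$t$, then $t$ has no infinite reduction, and every maximal reduction
$t\twoheadrightarrow^{(b,e)}p$ ends in a result with
$\mathrm{sz}(\Phi)\geq b+e+\|p\|$.
\end{theorem}

\begin{proof}
The proofs of Lemmas~\ref{l:shape} and~\ref{l:inv} apply to \U\ once the cases
of the missing rules are deleted: in both directions, the transformations take
derivations built from the six rules to derivations built from the six rules.
Thus typability is invariant under reduction and expansion. Moreover, each step
decreases $\mathrm{sz}$. A $\mathtt{dB}$-step replaces two counted nodes by
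one, a $\mathtt{d!}$-step removes a node \rn{dr_c}, and an $\mathtt{s!}$-step
removes a node \rn{es_c} and possibly some axioms. A typable normal form $p$ is
a result, and its derivation has a counted node for each constructor counted by
$\|p\|$. This proves soundness and the bound.

For completeness it suffices to type the results. We show by induction that, in
suitable contexts, a result of shape $\tn$ has every type, one of shape $\tb$
has type $[\,]$, and one of shape $\ta$ has some type. For $x$ use the axiom,
for $!t$ use \rn{bg_c} with no premise, and for $\lambda x.t$ use \rn{ai_c}.
The other cases use (R1) and (R2). To get $t\,u:\tau$, take $t:[\,]\to\tau$ and
$u:[\,]$. To get $\der t:\tau$, take $t:[\tau]$. For $t\es xu$, first give $t$
the required type and then take $u:M_x$.
\end{proof}

\section{Conclusion}
\label{s:concl}

The exact bounds of system \E\ follow from two facts: every weak step shifts
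all the typings of a term by one unit, and every tight derivation of a result
is persistent. Theorems~\ref{t:sound} and~\ref{t:compl} together show that, if
a term reaches a result, then all its maximal reductions have the same numbers
of multiplicative and exponential steps. In~\cite{BKRV} this is an ingredient
of the proof, whereas here it is a consequence. We have not revisited the other
contributions of that paper, namely confluence and the call-by-name and
call-by-value embeddings.

The argument relies on surface subterms being typed exactly once. Under a bang
a subterm may be typed any number of times, so fact (i) in Lemma~\ref{l:inv}
fails there, and exact bounds for strong reduction would need a further idea.

\end{document}
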